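\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Warning}{Warning}[section]
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\bbB}{\mathbb B}\newcommand{\bbE}{\mathbb E}\newcommand{\bbG}{\mathbb G}
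\newcommand{\bbI}{\mathbb I}\newcommand{\bbL}{\mathbb L}\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bD}{\mathbf D}\newcommand{\one}{\mathds 1}
\newcommand{\e}{\varepsilon}\newcommand{\om}{\omega}\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}\newcommand{\Otyp}{\Omega_{\rm typ}}
\newcommand{\dv}{\operatorname{div}}

\title[Conductivity of resistor networks without moment conditions]{Scaling limit of the conductivity of random resistor networks: all directions and a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the conductivity of large boxes in a stationary ergodic resistor network on a simple point process in $\bbR^d$. Faggionato obtained its almost sure scaling limit for connected networks satisfying two moment conditions, along directions in ${\rm Ker}(D)\cup{\rm Ker}(D)^\perp$, where $D$ is the effective homogenized matrix. We obtain the limit for all directions and all parallelepipeds at once, and for any number of infinite clusters. In place of the moment conditions we only ask that the mean energy become finite after a sublinear displacement of the nodes. When the long filaments have a finite second moment, in particular for every network of bounded range, this condition is also necessary, and it follows from boundedness of the rescaled conductivities of $d$ fixed shapes. For such networks, therefore, boundedness implies convergence. Counterexamples show that the limit need not exist in general, and that boundedness does not suffice without a condition on long filaments. The results apply to i.i.d.\ conductances on $\bbZ^d$ with an arbitrary law on $[0,\infty)$.
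\end{abstract}

\maketitle

\section{Introduction}
The conductivity of a disordered sample is measured by attaching electrodes to two opposite faces and insulating the others. If the sample is a cube of side $\ell$ cut from a stationary ergodic resistor network in $\bbR^d$, one expects the measured value $\sigma_\ell$ to be asymptotic to a deterministic multiple of $\ell^{d-2}$. This is an old question already for independent resistances on $\bbZ^d$: see \cite[Chapter~11]{Ke}, \cite{GK}, \cite[Section~5]{BR} and \cite[Problem~1.18]{Bi}.

The most general answer we know of is due to Faggionato \cite[Theorem~2.6]{F}, and it enters her derivation of Mott's law \cite{FMott}. There the nodes form a simple point process and the filaments, with conductances $c_{x,y}$, may have any length. Besides two technical assumptions (aperiodicity and separability), the theorem has three restrictions. The direction of the current must lie in ${\rm Ker}(D)\cup{\rm Ker}(D)^\perp$, where $D$ is the effective homogenized matrix. The network must be connected. Finally, both $\lambda_0=\sum_z c_{0,z}$ and $\lambda_2=\sum_zc_{0,z}|z|^2$ must be integrable under the Palm distribution.

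In this work we remove the first two restrictions and the technical assumptions, and we determine what should replace the third. Our hypothesis, called (E), is that the analogue of $\lambda_2$ becomes integrable once each node $x$ is moved, in a stationary way, by $o(|x|)$. It holds trivially if $\lambda_2$ is integrable, and it also holds for i.i.d.\ nearest-neighbor conductances with any law on $[0,\infty)$. Under (E), Theorem~\ref{teo1} gives the almost sure limit of $\ell^{2-d}\sigma_\ell$ for all parallelepipeds. When there are several infinite clusters, each carries its own homogenized matrix, and the limit is in general not the one predicted by $D$.

Theorem~\ref{teo2} is a converse. Suppose that the long filaments have a finite second moment, which is no restriction for networks of bounded range. If the rescaled conductivities of $d$ slightly flattened cubes stay bounded with positive probability, then (E) holds. Hence (E) is necessary and sufficient for the rescaled conductivities of all parallelepipeds to have finite limits. Theorem~\ref{teo3} disproves the two stronger statements that one could hope for. Convergence in $[0,\infty]$ may fail for nearest-neighbor conductances, even under any given moment condition weaker than integrability. Without a condition on long filaments, bounded conductivities may oscillate.

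The proof of Theorem~\ref{teo1} is variational and uses no compactness of the electric potentials. The upper bound comes from smooth functions of the displaced nodes. The lower bound comes from test currents, as in the classical duality of \cite{JKO}, together with a minimax formula which exploits the fact that potentials take values in $[0,1]$. Lemma~\ref{density} and its use are adapted from the 2-scale method of \cite{ZP,Fhom,F}. For Theorem~\ref{teo2} we superpose the potential drops of many finite boxes into one stationary metric, in the spirit of Duffin's extremal length \cite{Du}, and recover the displacement by McShane's formula \cite{McS}. The sizes of the boxes are chosen by a Lipschitz random scale, similar to the minimal radius of \cite{GNO}.

Among earlier results, uniformly elliptic conductances were treated by Kozlov \cite{Koz}, and percolation models in \cite{JKO,ZP}. Degenerate ergodic conductances on lattices are homogenized in \cite{NSS,FHS}, with other boundary conditions and under moment assumptions on the conductances and their inverses. For i.i.d.\ conductances the invariance principle is known without moment assumptions \cite{BD,ABDH}; from these works we take the idea of isolating the large conductances in subcritical clusters. Perfectly conducting inclusions in the continuum are studied in \cite[Chapter~8]{JKO} and \cite{GG}, and the decoupling of several connected phases in periodic systems in \cite{BCP}. Embeddings of finite specific energy are the starting point of the planar invariance principle of \cite{GMS}. Closest in spirit to Theorem~\ref{teo2} is the theory of coarse-grained ellipticity \cite{AK}, in particular the qualitative theorem of Lau \cite{Lau}, which gives a sufficient condition for the homogenization of equations with integrable coefficients. Theorem~\ref{teo2} assumes neither integrability of the conductances nor any lower bound on the conductivity.

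\medskip
\noindent{\bf Outline of the paper}. Section~\ref{MM} contains the setting and the statements, and Section~\ref{sec_ex} the examples, including the proof of Theorem~\ref{teo3}. Sections~\ref{sec_palm}--\ref{sec_typ} prepare the proof of Theorem~\ref{teo1}, given in Section~\ref{sec_p1}. Theorem~\ref{teo2} is proved in Section~\ref{sec_p2}.

\section{Models and main results}\label{MM}
We use the framework of \cite{F}. The group $\bbG$, equal to $\bbR^d$ or $\bbZ^d$ with $d\ge1$, acts measurably on a probability space $(\Om,\cF,\cP)$ by maps $(\tau_g)_{g\in\bbG}$. Each environment $\om\in\Om$ determines, measurably, a locally finite set of \emph{nodes} $\hat\om\subset\bbG$ and \emph{conductances} $c_{x,y}(\om)\in[0,\infty)$ for $x,y\in\hat\om$, with $c_{x,x}=0$. (For $\bbG=\bbZ^d$ and nodes outside $\bbZ^d$, see Section~\ref{sec_red}.) A \emph{filament} is a pair $\{x,y\}$ with $c_{x,y}>0$. \emph{Paths} and \emph{clusters} refer to the graph of filaments.

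\smallskip
{\bf Assumptions.} The following are in force throughout:
\begin{itemize}
\item[(S1)] $\cP$ is stationary and ergodic for the action of $\bbG$;
\item[(S2)] the intensity $m:=\bbE[\#(\hat\om\cap[0,1)^d)]$ belongs to $(0,\infty)$;
\item[(S3)] $\widehat{\tau_g\om}=\hat\om-g$, $\;c_{x,y}(\tau_g\om)=c_{x+g,y+g}(\om)$ and $c_{x,y}(\om)=c_{y,x}(\om)$.
\end{itemize}

The Palm distribution $\cP_0$, with expectation $\bbE_0$, is the probability measure on $\Om_0:=\{\om:0\in\hat\om\}$ characterized by Campbell's formula
\begin{equation}\label{campbell}
\bbE\Big[\sum_{x\in\hat\om}F(x,\tau_x\om)\Big]=m\int_{\bbG}\bbE_0[F(x,\cdot)]\,dx\,,\qquad F\ge0\,,
\end{equation}
where $dx$ is Lebesgue or counting measure. A \emph{form} is a measurable function $b(\om,z)$ of $\om\in\Om_0$ and $z\in\hat\om$. We set
\[
\hat b(\om):=\sum_{z\in\hat\om}c_{0,z}(\om)\,b(\om,z)\,,\qquad \int b\,d\nu:=\bbE_0[\hat b]\,.
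\]
This defines a $\sigma$-finite measure $\nu$, which may be infinite. The gradient of a function $f$ on $\Om_0$ is the form $\nabla f(\om,z):=f(\tau_z\om)-f(\om)$. We put $\lambda_k(\om):=\sum_zc_{0,z}(\om)|z|^k$. When $\om$ is understood we write, for $x,y\in\hat\om$,
\[
f_x:=f(\tau_x\om)\,,\qquad b_{x,y}:=b(\tau_x\om,y-x)\,.
\]

\begin{Definition}[Conditions (E) and (L)]
A measurable function $f$ on $\Om_0$ is \emph{sublinear} if, $\cP$--a.s., $|f_x|/|x|\to0$ as $|x|\to\infty$ in $\hat\om$. We consider the following conditions:
\begin{itemize}
\item[(E)] there is a sublinear $h:\Om_0\to\bbR^d$ with $\int|z+\nabla h|^2d\nu<\infty$;
\item[(L)] there is a sublinear $r:\Om_0\to[0,\infty)$ with $\int|z|^2\one(|z|>r(\om))\,d\nu<\infty$.
\end{itemize}
\end{Definition}
If $\lambda_2\in L^1(\cP_0)$, then (E) holds with $h=0$. Every $f\in L^d(\cP_0)$ is sublinear, because by \eqref{campbell} the number of nodes with $|f_x|>\kappa|x|$ has finite mean for each $\kappa>0$. Condition (L) concerns long filaments only. If the filaments have bounded length, it holds whatever their conductances are. By Lemma~\ref{EL}, (E) implies (L), and (L) implies that $\cP$--a.s.
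\begin{equation}\label{locfin}
\sum_{y}c_{x,y}<\infty\qquad\forall x\in\hat\om\,.
\end{equation}

Let $\La:=(-\frac12,\frac12)^d$, $S:=\bbR\times(-\frac12,\frac12)^{d-1}$ and $S^\pm:=\{p\in S:\pm p_1\ge\frac12\}$. Let $\cT$ be the group of invertible affine maps of $\bbR^d$.

\begin{Definition}[Conductivity of a box]
Given $T\in\cT$ and $\ell>0$, we call $\ell T\La$ the box, $\ell TS$ the stripe and $\ell TS^\pm$ the electrodes. Let $\bbB^T_\ell(\om)$ be the set of filaments with both ends in the stripe and at least one end in the box. We define
\begin{equation}\label{sigma}
\sigma^T_\ell(\om):=\inf_v\sum_{\{x,y\}\in\bbB^T_\ell(\om)}c_{x,y}(\om)\big(v(y)-v(x)\big)^2,
\end{equation}
where $v:\hat\om\cap\ell TS\to[0,1]$ equals $0$ on $\ell TS^-$ and $1$ on $\ell TS^+$.
\end{Definition}
Under \eqref{locfin}, merging each electrode into one node produces a finite network. The infimum is then attained by the \emph{electric potential}, which is unique once we set it to zero on the components that meet no electrode. For orthogonal $T$, \eqref{sigma} is the conductivity of \cite{F} along the direction $Te_1$.

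The continuum counterpart of \eqref{sigma}, for a nonnegative symmetric matrix $M$, is
\[
\cC_T(M):=\inf_u\cE_T(M,u)\,,\qquad \cE_T(M,u):=\int_{T\La}\nabla u\cdot M\nabla u\,dp\,,
\]
where $u$ is Lipschitz on $TS$, equal to $0$ on $TS^-$ and to $1$ on $TS^+$. We drop $T$ from the notation when it is the identity.

\begin{Definition}[Homogenized matrices]\label{defD}
Assume (E). For $1\le i\le d$, let $\theta_i$ be the element of least norm in the $L^2(\nu)$-closure of the nonempty affine space $\{z_i+\nabla f: f\text{ measurable}\}\cap L^2(\nu)$, and let $\theta:=(\theta_1,\dots,\theta_d)$. Let $\cI$ be the $\sigma$-field of measurable sets $A\subset\Om_0$ with $\nabla\one_A=0$ $\nu$--a.e. We define
\[
\bD_{ij}:=\tfrac12\,\bbE_0\big[\,\widehat{\theta_i\theta_j}\,\big|\,\cI\,\big]\,,\qquad D:=\bbE_0[\bD]\,.
\]
\end{Definition}
The events in $\cI$ are those unchanged when the origin moves inside its cluster. Thus $\bD$ is the homogenized matrix of the cluster of the origin. By Lemma~\ref{forms},
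\begin{equation}\label{varD}
a\cdot Da=\inf_{f\text{ measurable}}\ \frac12\int(a\cdot z+\nabla f)^2d\nu\,,\qquad a\in\bbR^d,
\end{equation}
and if $\lambda_2\in L^1(\cP_0)$ one may restrict to bounded $f$, so that $D$ is the matrix of \cite{F}.

\begin{Theorem}\label{teo1}
Assume {\rm(E)}. There is a translation invariant measurable set $\Otyp$ with $\cP(\Otyp)=1$ such that, for all $\om\in\Otyp$ and locally uniformly in $T\in\cT$,
\begin{equation}\label{limit}
\lim_{\ell\to\infty}\ell^{2-d}\sigma^T_\ell(\om)=m\,\bbE_0\big[\cC_T(\bD)\big]<\infty\,.
\end{equation}
If $\cP$--a.s.\ there is at most one infinite cluster, the limit equals $m\,\cC_T(D)$.
\end{Theorem}

The next proposition, proved in Section~\ref{sec_cont}, helps to evaluate the limit.

\begin{Proposition}\label{values}
If $T_0$ is the linear part of $T$, then $\cC_T(M)=|\det T_0|\,\cC(T_0^{-1}MT_0^{-\top})$. Moreover:
\begin{itemize}
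\item[(i)] $\cC(vv^\top)=v_1^2\prod_{j\ge2}(1-|v_j/v_1|)_+$ for every $v\in\bbR^d$ with $v_1\ne0$;
\item[(ii)] $\cC(M)=M_{11}$ if $e_1$ is an eigenvector of $M$;
\item[(iii)] for $d\ge 2$, $\cC(M)>0$ if and only if some $v\in{\rm Ran}(M)$ satisfies $|v_1|>\max_{j\ge2}|v_j|$.
\end{itemize}
\end{Proposition}
Theorem~\ref{teo1} contains \cite[Theorem~2.6]{F}. Indeed $\cC(D)=0$ for $e_1\in{\rm Ker}(D)$, while for $e_1\in{\rm Ker}(D)^\perp$ the number $\cC(D)$ is the energy of the solution of the effective equation, by \cite[Lemmas~7.4 and~7.9]{F}.

For $\gamma\ge0$ and $1\le i\le d$, let $T_{i,\gamma}$ be a linear map sending $e_1$ to $e_i$, and $e_2,\dots,e_d$ to $1+\gamma$ times the remaining vectors of the canonical basis. The associated box has length $1$ in the direction $e_i$ of the current and width $1+\gamma$.

\begin{Theorem}\label{teo2}
Assume {\rm(L)}. The following are equivalent:
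\begin{itemize}
\item[(a)] condition {\rm(E)} holds;
\item[(b)] $\cP$--a.s., $\ell^{2-d}\sigma^T_\ell$ has a finite limit as $\ell\to\infty$ for every $T\in\cT$;
\item[(c)] for some $\gamma>0$, with positive probability,
\[
\max_{1\le i\le d}\ \sup_{\ell\in\{1,2,4,8,\dots\}}\ell^{2-d}\sigma^{T_{i,\gamma}}_\ell<\infty\,.
\]
\end{itemize}
\end{Theorem}
One cannot take $\gamma=0$ in (c): see Section~\ref{ex_diag}. The hypotheses (E) and (L) cannot be deleted from Theorems~\ref{teo1} and~\ref{teo2} either:

\begin{Theorem}\label{teo3}\
\begin{itemize}
\item[(i)] Let $d\ge2$ and let $\Psi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Psi(t)/t\to0$ as $t\to\infty$. There are stationary ergodic positive nearest-neighbor conductances on $\bbZ^d$, with $\bbE[\Psi(c_{0,e_i})]<\infty$ for all $i$, such that $\cP$--a.s.\ $\varliminf_\ell\ell^{2-d}\sigma_\ell=0$ and $\varlimsup_\ell\ell^{2-d}\sigma_\ell=\infty$.
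\item[(ii)] There is a stationary ergodic network on $\bbZ^2$, with conductances in $\{0,1\}$ and degrees at most $4$, such that $\cP$--a.s.\ $\sup_\ell\sigma^T_\ell<\infty$ for every $T\in\cT$, while $\varliminf_\ell\sigma_\ell=0<\varlimsup_\ell\sigma_\ell$.
\end{itemize}
\end{Theorem}
We do not characterize convergence among networks that violate (L).

\subsection{Reduction to the case $\bbG=\bbR^d$}\label{sec_red}
For $\bbG=\bbZ^d$ we use the usual suspension (cf.~\cite[Appendix~A]{F}). Give $\Om\times[0,1)^d$ the measure $\cP\otimes da$ and the $\bbR^d$--action $\tau_g(\om,a):=(\tau_{[g+a]}\om,\,g+a-[g+a])$, where $[\cdot]$ is the integer part. Attach to $(\om,a)$ the network of $\om$ translated by $-a$. Then (S1)--(S3) hold, with the same $m$. The Palm distribution is $\cP_0\otimes\delta_0$, so (E), (L) and $\bD$ are unchanged. If the nodes are not confined to $\bbZ^d$, we take the suspension as the definition of these objects, and Theorems~\ref{teo1} and~\ref{teo2} hold as stated.

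Invariant subsets of the suspension have the form $\Om'\times[0,1)^d$, so Theorem~\ref{teo1} transfers back to $\Om$ by taking $a=0$. As for (c)$\Rightarrow$(a) in Theorem~\ref{teo2}, note that $\sigma^T_\ell(\om)=\sigma^T_\ell(\tau_{-a}(\om,a))$. We will therefore prove this implication allowing a bounded random translation in (c).

\begin{Warning}
From Section~\ref{sec_palm} on, $\bbG=\bbR^d$.
\end{Warning}

\section{Examples}\label{sec_ex}

\subsection{Independent conductances on $\bbZ^d$}
\begin{Corollary}
Let the nearest-neighbor edges of $\bbZ^d$ have i.i.d.\ conductances with an arbitrary law on $[0,\infty)$. There is a constant $\kappa\in[0,\infty)$ such that $D=\kappa\bbI$ and, $\cP$--a.s., $\ell^{2-d}\sigma^T_\ell\to\kappa$ uniformly over orthogonal maps $T$.
\end{Corollary}
\begin{proof}
Choose $K$ such that $\rho:=2d\,\cP(c_{0,e_1}>K)<1$, and consider the component of the origin in the graph of edges with conductance larger than $K$. By counting paths, it has radius at least $n$ with probability at most $\rho^n$. Its barycenter $h(\om)$ thus has all moments and is sublinear. Since $z+\nabla h(\om,z)=0$ when $c_{0,z}>K$, we get $\int|z+\nabla h|^2d\nu\le6dK(1+2\bbE[|h|^2])$, and (E) holds. There is at most one infinite cluster \cite[Section~8.2]{G}, and $D$ is scalar by \eqref{varD} and the lattice symmetries. Apply Theorem~\ref{teo1} and Proposition~\ref{values}.
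\end{proof}
If $d\ge2$ and $\cP(c_{0,e_1}>0)$ exceeds the percolation threshold, then $\kappa>0$. This follows from the monotonicity of \eqref{sigma} in the conductances and from the positivity of the limit for supercritical percolation (see \cite[Section~3.2]{F}).

\subsection{Conductances that are singular at short distance}
Let $\hat\om$ be a homogeneous Poisson point process and let $c_{x,y}=J(|x-y|)$. Assume that $J:(0,\infty)\to(0,\infty)$ is nonincreasing and $\int_{|z|>1}J(|z|)|z|^2dz<\infty$, with no restriction on the growth of $J$ at zero. Take $r_0$ so small that a ball of radius $r_0$ contains on average less than one node. Let $h$ be the barycenter of the component of the origin in the graph of pairs at distance at most $r_0$. Again $h$ has all moments by counting paths, and $W:=\sum_{z\in\hat\om:|z|>r_0}J(|z|)$ is in $L^2(\cP_0)$. By Lemma~\ref{reversal},
\[
\int|z+\nabla h|^2d\nu\le3m\int_{|z|>r_0}J(|z|)|z|^2dz+6\,\bbE_0[|h|^2W]<\infty\,.
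\]
So Theorem~\ref{teo1} applies, although $\lambda_0$ and $\lambda_2$ may both have infinite mean.

\subsection{Oblique directions for a degenerate matrix}
Connected networks with degenerate $D\ne0$ exist \cite[Appendix~A]{FSEP}. Suppose that $d=2$, the network is connected and satisfies (E), and $D=\kappa\,ee^\top$ with $|e|=1$. If $T$ is orthogonal and $Te_1$ makes an angle $\phi$ with $e$, then Proposition~\ref{values} shows that the limit \eqref{limit} is
\[
m\kappa\,|\cos\phi|\,\big(|\cos\phi|-|\sin\phi|\big)_+\,.
\]
The theorem of \cite{F} covers the angles that are multiples of $\pi/2$.

\subsection{Networks of diagonal lines}\label{ex_diag}
Color $\bbZ^2$ as a chessboard, choosing one of the two colorings uniformly. Join each site $x$ to $x\pm v$ with unit conductance, where $v=(1,1)$ at black sites and $v=(1,-1)$ at white sites. All gradients vanish $\nu$--a.e., so $\theta=z$, $\bD=vv^\top$ and $D=\bbI$. No diagonal line joins the two electrodes inside $\ell S$. Hence $\sigma_\ell=0=m\bbE_0[\cC(\bD)]$, whereas $m\cC(D)=1$. Thus $\bD$ cannot be replaced by $D$ in \eqref{limit}.

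Next, join every $x\in\bbZ^2$ to $x+(1,1)$ with conductance $a_{x_1-x_2}$, where the $a_j>0$ are i.i.d.\ with infinite mean. Condition (L) holds, and $\sigma^{T_{i,0}}_\ell=0$ for $i=1,2$. For $\gamma>0$, however, $\sigma_\ell^{T_{1,\gamma}}\ge(\ell+2)^{-1}\sum_{|j|\le\gamma\ell/2-2}a_j\to\infty$ a.s. So Theorem~\ref{teo2} is false with $\gamma=0$.

\subsection{Hierarchical networks: proof of Theorem \ref{teo3}}
Take positive integers $(L_k)_{k\ge1}$ such that $2k^3L_k$ divides $L_{k+1}$. Let $\Om$ be the projective limit of the groups $(\bbZ/L_k\bbZ)^d$, with its Haar measure. The group $\bbZ^d$ acts by addition, ergodically because it is dense. The sets $\Gamma_k:=\{x\in\bbZ^d:\om_k+x\equiv0\bmod L_k\}$ are nested uniform translates of $L_k\bbZ^d$. Let $W_k$ be the union of the hyperplanes orthogonal to a coordinate axis that meet $\Gamma_k$, so that $W_{k+1}\subset W_k$. The probability that $W_{k+1}$ meets $[-kL_k,kL_k]^d$ is at most $2d/k^2$. Hence, a.s.,
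\begin{equation}\label{far}
W_{k+1}\cap[-kL_k,kL_k]^d=\emptyset\qquad\text{for all large }k\,.
\end{equation}

(i) For odd $k$, say that the edge $\{x,x+e_1\}$ has type $k$ if the line $x+\bbR e_1$ meets $\Gamma_k$. For even $k$, say so if the hyperplane $x+e_1^\perp$ meets $\Gamma_k$. In both cases $x\in W_k$. An edge with a largest type $k$ gets conductance $kL_k^{d-1}$ if $k$ is odd, and $L_k^{-2}$ if $k$ is even. All other nearest-neighbor edges get conductance $1$. Then
\[
\bbE[\Psi(c_{0,e_i})]\le\Psi(1)+\sum_kL_k^{1-d}\,\Psi(kL_k^{d-1})\,,
\]
which is finite if $L_k$ grows fast enough. Let $\ell=4L_k$ with $k$ large. By \eqref{far}, no edge of $\bbB_\ell$ has a type larger than $k$. If $k$ is odd, a chain of $\ell$ edges of type $k$ joins the electrodes, so $\ell^{2-d}\sigma_\ell\ge4^{1-d}k$. If $k$ is even, a set of at most $\ell^{d-1}$ edges of type $k$ separates them, so $\ell^{2-d}\sigma_\ell\le4/L_k$.

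(ii) Let $d=2$ and $k\in\{3,6,9,\dots\}$. The sets $H_k:=\Gamma_k+(L_k/2,L_k/2)\subset\Gamma_{k-1}\setminus\Gamma_k$ are disjoint. Join two points of $H_k$ at distance $L_k$ by a unit conductance, unless the segment between them meets $W_{k+1}$. Then $\sigma^T_\ell$ is the sum of the contributions of the levels $H_k$.

Fix $T$. At most $C(1+\ell/L_k)^2$ filaments of level $k$ have an end in the box. Along each of them, the affine interpolation between the electrodes varies by at most $C\min\{1,L_k/\ell\}$. So each level contributes at most a constant depending only on $T$. Level $k$ contributes nothing if $\ell\ge C_TL_{k+1}$, for a suitable $C_T$, because its clusters lie in squares of side $L_{k+1}$. For large $k$ it also contributes nothing if $\ell\le C_TL_{k-2}$, because then $H_k\subset W_{k-1}$ misses the box by \eqref{far}. The intervals $(C_TL_{k-2},C_TL_{k+1})$ are disjoint. Therefore $\sigma^T_\ell$ is bounded, and it vanishes at $\ell=C_TL_{k+1}$ for large $k$. On the other hand, for $\ell=4L_k$ and $k$ large, \eqref{far} provides a chain of at most five filaments joining $\ell S^-$ to $\ell S^+$, so that $\sigma_\ell\ge1/5$.\qed

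\section{Preliminary facts on the Palm distribution}\label{sec_palm}
By \eqref{campbell}, a property holds $\cP_0$--a.s.\ if and only if, $\cP$--a.s., it holds for $\tau_x\om$ at every node $x$. Likewise, a property holding $\nu$--a.e.\ holds $\cP$--a.s.\ on every oriented filament. The next lemma is the standard mass transport principle.

\begin{Lemma}\label{reversal}
The measure $\nu$ is invariant under the reversal $(\om,z)\mapsto(\tau_z\om,-z)$.
\end{Lemma}
\begin{proof}
Given a form $b\ge0$, set $\mu(U,U'):=\bbE[\sum_{x\in\hat\om\cap U}\sum_{y\in\hat\om\cap U'}c_{x,y}b_{x,y}]$ and $Q:=[0,1)^d$. By \eqref{campbell} and stationarity,
\[
m\int b\,d\nu=\sum_{g\in\bbZ^d}\mu(Q,Q+g)=\sum_{g\in\bbZ^d}\mu(Q-g,Q)=m\int b(\tau_z\om,-z)\,d\nu\,.\qedhere
\]
\end{proof}
A form is \emph{antisymmetric} if reversal changes its sign. The form $z$ and all gradients are antisymmetric.

We use the spatial ergodic theorem for the stationary random measure $\sum_xg_x\delta_x$, which requires only (S1)--(S3), in the following form (see \cite[Section~12.2]{DV} and \cite[Proposition~3.1]{Fhom}).

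\begin{Proposition}\label{erg}
For each $\cP_0$--integrable $g:\Om_0\to\bbR$ there is a translation invariant measurable set of full probability on which
\begin{equation}\label{ergeq}
\lim_{\e\downarrow0}\e^d\sum_{x\in\hat\om}\varphi(\e x)\,g_x=m\,\bbE_0[g]\int\varphi(p)\,dp\qquad\forall\varphi\in C_c(\bbR^d)\,.
\end{equation}
\end{Proposition}
\begin{Remark}\label{sandwich}
Let $g\ge0$ and let $U$ be $\La$ or $S^+$. If $T_\e\to T$ in $\cT$, then \eqref{ergeq} remains true with $\varphi\one_{T_\e U}$ on the left and $\varphi\one_{TU}$ on the right. This follows by bounding the test function between continuous ones, since $\partial(TU)$ is Lebesgue null.
\end{Remark}

\begin{Lemma}\label{EL}
Condition {\rm(E)} implies {\rm(L)}, and {\rm(L)} implies $\lambda_0<\infty$ $\cP_0$--a.s.
\end{Lemma}
\begin{proof}
Given $h$ as in (E), let
\[
r(\om):=\sup\{|z|:z\in\hat\om,\ |h(\om)|+|h(\tau_z\om)|\ge|z|/2\}\,,
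\]
replaced by $0$ where the supremum is infinite. If $\kappa\le1/4$ and $|h_x|\le\kappa|x|+C$ at all nodes, then the supremum at $\tau_x\om$ is at most $8\kappa|x|+8C$. So it is a.s.\ finite and $r$ is sublinear. For $|z|>r(\om)$ we have $|z|\le2|z+\nabla h|$, which gives (L). Under (L), the part of the series $\lambda_0$ with $|z|>\max\{1,r\}$ converges a.s., and the rest has finitely many terms.
\end{proof}

\section{The effective problem and its dual}\label{sec_cont}
Let $\cU$ be the set of smooth functions $u:\bbR^d\to[0,1]$ with bounded first and second derivatives such that, for some $\eta>0$, $u=0$ on $\{p_1\le-\frac12+\eta\}$ and $u=1$ on $\{p_1\ge\frac12-\eta\}$. Put $\cU_T:=\{u\circ T^{-1}:u\in\cU\}$. For $\xi\in C_c^\infty(TS;\bbR^d)$ define
\[
\cJ_T(M,\xi):=-2\int_{TS^+}\dv(M\xi)\,dp-2\int_{T\La}[\dv(M\xi)]_+\,dp-\int\xi\cdot M\xi\,dp\,.
\]
Let $\cK$ be the set of measurable $u:S\to[0,1]$ equal to $0$ on $S^-$ and to $1$ on $S^+$. With $N:=M^{1/2}$, let $\cE^*(M,u):=\|N\nabla u\|^2_{L^2(S)}$ if the distribution $N\nabla u$ is in $L^2(S)$, and $\cE^*(M,u):=\infty$ otherwise.

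\begin{Lemma}\label{dual}
For every nonnegative symmetric $M$ we have $\cC(M)=\inf_{u\in\cK}\cE^*(M,u)$. Moreover, for every $T\in\cT$ there are sequences $u^j\in\cU_T$ and $\xi^j\in C_c^\infty(TS;\bbR^d)$, independent of $M$ and with $\xi^1=0$, such that
\begin{equation}\label{infsup}
\cC_T(M)=\inf_j\cE_T(M,u^j)=\sup_j\cJ_T(M,\xi^j)\qquad\forall M\,.
\end{equation}
\end{Lemma}
\begin{proof}
Set $M':=T_0^{-1}MT_0^{-\top}$. A change of variables gives $\cE_T(M,u\circ T^{-1})=|\det T_0|\,\cE(M',u)$ and $\cJ_T(M,T_0^{-\top}\xi\circ T^{-1})=|\det T_0|\,\cJ(M',\xi)$. We may thus assume that $T$ is the identity.

Truncating Lipschitz competitors to $[0,1]$, we see that $\inf_\cK\cE^*\le\cC(M)\le\inf_\cU\cE$. To close this chain, take $u\in\cK$ with $\cE^*(M,u)<\infty$. Fix a smooth $\chi:\bbR\to[0,1]$ equal to $1$ on $(-\infty,-\frac14]$ and to $0$ on $[\frac14,\infty)$. For $0<t<\frac14$ set
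\[
u_t(p):=\chi(p_1)\,u(p-te_1)+(1-\chi(p_1))\,u(p+te_1)\,,\qquad p\in S\,.
\]
Then $u_t=0$ for $p_1\le-\frac12+t$ and $u_t=1$ for $p_1\ge\frac12-t$. The field $N\nabla u_t$ is the same combination of translates of $N\nabla u$, plus $\chi'(p_1)[u(p-te_1)-u(p+te_1)]Ne_1$. Hence $N\nabla u_t\to N\nabla u$ in $L^2(S)$ as $t\downarrow0$. Next, $u_{t,s}(p):=u_t(p/s)$ is defined on $sS\supset\bar\La$ for $s>1$, and $N\nabla u_{t,s}\to N\nabla u_t$ in $L^2(\La)$ as $s\downarrow1$. For $s<1+t$, extend $u_{t,s}$ by $\one(p_1>0)$ outside $sS$ and mollify. As the mollification radius tends to zero we obtain functions in $\cU$ whose energies tend to $\|N\nabla u_{t,s}\|^2_{L^2(\La)}$. This proves $\inf_\cU\cE\le\inf_\cK\cE^*$.

Now let $\cL(u,\xi):=-2\int_Su\dv(M\xi)\,dp-\int_S\xi\cdot M\xi\,dp$. Pointwise minimization gives $\min_{u\in\cK}\cL(u,\xi)=\cJ(M,\xi)$. We claim that $\sup_\xi\cL(u,\xi)=\cE^*(M,u)$. The inequality $\le$ follows by integration by parts. If the supremum is $a<\infty$, optimizing over multiples of $\xi$ gives $|\int u\dv(M\xi)|\le\sqrt a\,\|N\xi\|_{L^2}$. Taking $\xi=N^+\zeta$, with $N^+$ the pseudoinverse of $N$, we get $|\int u\dv(N\zeta)|\le\sqrt a\,\|\zeta\|_{L^2}$ for all $\zeta\in C_c^\infty(S;\bbR^d)$. Hence $\cE^*(M,u)\le a$.

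The set $\cK$ is convex and weakly compact when viewed in $L^2(\La)$. The function $\cL$ is affine and weakly continuous in $u$, and concave in $\xi$. Under these conditions the minimax theorem \cite{Fan} states that $\min_u\sup_\xi\cL=\sup_\xi\min_u\cL$. Thus $\cC(M)=\sup_\xi\cJ(M,\xi)$.

Finally, $\cE(\cdot,u)$ and $\cJ(\cdot,\xi)$ are continuous. By the Lindel\"of property, countably many of the open sets $\{(M,t):t>\cE(M,u)\}$, $u\in\cU$, have the same union as all of them. The same holds for the sets $\{(M,t):t<\cJ(M,\xi)\}$. This gives the two sequences.
\end{proof}

\begin{proof}[Proof of Proposition \ref{values}]
The first assertion is the change of variables above.

(i) Let $U$ be the set of points of $\La$ lying on a segment parallel to $v$ which joins $S^-$ to $S^+$ inside $S$. Its volume is $|U|=\prod_{j\ge2}(1-|v_j/v_1|)_+$. Jensen's inequality on each such segment gives $\cC(vv^\top)\ge v_1^2|U|$. Conversely, define $u\in\cK$ by $u(p):=p_1+\frac12$ on $U$, by $u:=1$ at the other points of $\La$ whose line parallel to $v$ meets $S^+$, and by $u:=0$ on the rest of $\La$. Then $v\cdot\nabla u=v_1\one_U$ on $S$, so $\cE^*(vv^\top,u)=v_1^2|U|$.

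(ii) The function $p_1+\frac12$ gives $\cC(M)\le M_{11}$. The reverse bound follows from $M\ge M_{11}e_1e_1^\top$ and (i).

(iii) If $v\in{\rm Ran}(M)$, then $M\ge t\,vv^\top$ for some $t>0$, so the condition is sufficient by (i). Suppose that $|v_1|\le\max_{j\ge2}|v_j|$ on ${\rm Ran}(M)$. By the Hahn--Banach theorem there are numbers $a_j$ with $\sum_{j\ge2}|a_j|\le1$ such that $v_1=\sum_{j\ge2}a_jv_j$ on ${\rm Ran}(M)$. Then $w:=e_1-\sum_{j\ge2}a_je_j$ lies in ${\rm Ker}(M)$, and $\pm w\cdot p>0$ on $S^\pm$. Hence $u(p):=\one(w\cdot p>0)$ belongs to $\cK$ and $\cE^*(M,u)=0$.
\end{proof}

\section{Square integrable forms and the matrix $\bD$}\label{sec_forms}
In Sections \ref{sec_forms}--\ref{sec_p1} we assume (E), fix $h$, and put $\Phi:=z+\nabla h$. Let $L^2_{\rm pot}$ be the closure in $L^2(\nu)$ of the square integrable gradients. Truncating $f$ at height $n$ does not increase $|\nabla f|$. By dominated convergence, the square integrable gradients of bounded functions are therefore dense in $L^2_{\rm pot}$.

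The closed affine space in Definition~\ref{defD} is $\Phi_i+L^2_{\rm pot}$. So $\theta_i$ is the projection of $\Phi_i$ on $(L^2_{\rm pot})^\perp$, and we can fix $h^{(k)}:\Om_0\to\bbR^d$, $k\ge0$, such that
\begin{equation}\label{approx}
h^{(0)}=h\,,\quad h^{(k)}-h\text{ is bounded},\quad \Phi^{(k)}:=z+\nabla h^{(k)}\to\theta\text{ in }L^2(\nu)\,.
\end{equation}
By considering level sets, a measurable $f$ is $\cI$-measurable if and only if $\nabla f=0$ $\nu$--a.e.

\begin{Lemma}\label{forms}\
\begin{itemize}
\item[(i)] Formula \eqref{varD} holds, and bounded $f$ suffice there if $\lambda_2\in L^1(\cP_0)$.
\item[(ii)] The form $\theta$ is antisymmetric $\nu$--a.e., and $\hat\theta=0$ $\cP_0$--a.s.
\item[(iii)] The functions $G_{ij}:=\frac12\widehat{\theta_i\Phi_j}\in L^1(\cP_0)$ satisfy $\bbE_0[G_{ij}|\cI]=\bD_{ij}$.
\item[(iv)] If a.s.\ there is at most one infinite cluster, then $\bbE_0[\cC_T(\bD)]=\cC_T(D)$ for all $T$.
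\end{itemize}
\end{Lemma}
\begin{proof}
(i) By linearity of the projection, $a\cdot\theta$ is the element of least norm in $a\cdot\Phi+L^2_{\rm pot}$, and $a\cdot Da=\frac12\int(a\cdot\theta)^2d\nu$. If $\lambda_2\in L^1(\cP_0)$, take $h=0$ and use the density of gradients of bounded functions.

(ii) Antisymmetry follows from \eqref{approx} and Lemma~\ref{reversal}. Let $f$ be bounded and vanish outside $\{\lambda_0\le n\}$. The form $(\om,z)\mapsto f(\om)$ is in $L^2(\nu)$, and so is its reversal. Hence $\nabla f\in L^2_{\rm pot}$ and $0=\int\theta\,\nabla f\,d\nu=-2\bbE_0[f\hat\theta]$. Since $\lambda_0<\infty$ a.s., we get $\hat\theta=0$ a.s.

(iii) For $A\in\cI$ we have $\one_A\nabla f=\nabla(\one_Af)$ $\nu$--a.e., so multiplication by $\one_A$ preserves $L^2_{\rm pot}$. Therefore $\int\one_A\theta_i(\Phi_j-\theta_j)\,d\nu=0$.

(iv) Let $A\in\cI$ be the event that the cluster of the origin is finite. Let $f$ be the barycenter of this cluster on $A$, and zero elsewhere. Then $\one_A(z+\nabla f)=0$ $\nu$--a.e., so $\one_A\Phi=\nabla(\one_A(h-f))$ has its components in $L^2_{\rm pot}$. By (iii), $\bbE_0[\one_A\bD]=0$, that is, $\bD=0$ a.s.\ on $A$. On the infinite cluster, if there is one, $\bD_x$ does not depend on $x$. Its value is a translation invariant function of $\om$, hence a.s.\ a constant $M$. Thus $\bD=\one_{A^c}M$, and the claim follows because $\cC_T$ is positively homogeneous.
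\end{proof}

\begin{Lemma}\label{density}
Every $g\in L^1(\cP_0)$ with $\bbE_0[g|\cI]=0$ is a limit in $L^1(\cP_0)$ of functions $\hat b$ with $b\in L^1(\nu)\cap L^2(\nu)$ antisymmetric.
\end{Lemma}
\begin{proof}
Suppose that a bounded $f$ satisfies $\bbE_0[f\hat b]=0$ for all such $b$. By Lemma~\ref{reversal}, $\bbE_0[f\hat b]=-\frac12\int b\,\nabla f\,d\nu$. Take $b=\one_B\nabla f$, where $B$ is invariant under reversal and $\nu(B)<\infty$. As $\nu$ is $\sigma$-finite, we obtain $\nabla f=0$ $\nu$--a.e. So $f$ is $\cI$-measurable and $\bbE_0[fg]=0$. The Hahn--Banach theorem concludes the proof.
\end{proof}

\section{The set $\Otyp$ of typical environments}\label{sec_typ}
Fix a version of $\theta$ and a nonnegative symmetric version of $\bD$. We need three countable families.

\smallskip\noindent
$\bullet$ {\bf The algebra $\cA$} is generated by the events $\{\bD_{ij}\le t\}$ with $t$ rational. Note that $\cA\subset\cI$.

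\smallskip\noindent
$\bullet$ {\bf The set of forms $\cB$} is a countable set of antisymmetric forms in $L^1(\nu)\cap L^2(\nu)$ such that each function $\one_A(G_{ij}-\bD_{ij})$, $A\in\cA$, lies in the $L^1(\cP_0)$-closure of $\{\hat b:b\in\cB\}$. It exists by Lemmas~\ref{forms}-(iii) and~\ref{density}.

\smallskip\noindent
$\bullet$ {\bf The set of functions $\cG$} is the smallest vector space over the rationals which is stable under $g\mapsto|g|$ and $g\mapsto\one_Ag$ for $A\in\cA$, and which contains $1$, all $\bD_{ij}$, and $\hat w$ for each of the integrable forms $w$ in the list
\begin{equation}\label{list}
\theta_i\theta_j,\quad\theta_i\Phi_j,\quad\Phi^{(k)}_i\Phi^{(k)}_j,\quad|\Phi^{(k)}|^2\one(|\Phi^{(k)}|>n),\quad b,\quad b^2,\quad|b|\one(|z|>n).
\end{equation}
Here $k,n\ge0$ are integers, $b\in\cB$, and $\hat w:=0$ where its series does not converge absolutely.

\begin{Definition}
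$\Otyp$ is the set of environments such that:
\begin{itemize}
\item \eqref{ergeq} holds for every $g\in\cG$;
\item $|h_x|/|x|\to0$ as $|x|\to\infty$;
\item at every node $x$ we have $\sum_yc_{x,y}(1+|w_{x,y}|)<\infty$ for all $w$ in \eqref{list}, and $\sum_yc_{x,y}\theta_{x,y}=0$;
\item on every filament, $\theta_{x,y}=-\theta_{y,x}$ and $\bD_x=\bD_y$.
\end{itemize}
\end{Definition}
This set is measurable and translation invariant. It has full probability by Proposition~\ref{erg} and Lemmas~\ref{EL} and~\ref{forms}. On it, $\sum_yc_{x,y}|\theta_{x,y}|<\infty$ by the Schwarz inequality.

Fix $\om\in\Otyp$. Sums over $x$ and $y$ run over nodes. For $\e>0$, the rescaled displaced nodes $X^{(k)}_x:=\e(x+h^{(k)}_x)$ satisfy
\begin{equation}\label{close}
X^{(k)}_y-X^{(k)}_x=\e\,\Phi^{(k)}_{x,y}\,,\qquad|X^{(k)}_x-\e x|\le\kappa_\e(1+|\e x|)\,,
\end{equation}
where $\kappa_\e=\kappa_\e(k,\om)\to0$ as $\e\downarrow0$, by sublinearity.

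\begin{Lemma}\label{taylor}
Let $k\ge0$ and $R,\eta>0$, and let $F\in C^2(\bbR^d)$ have bounded first and second derivatives. As $\e\downarrow0$,
\begin{align}
&\e^{d-2}\sum_{|\e x|\le R}\ \sum_{y:\,\e|y-x|\ge\eta}c_{x,y}\to0\,,\label{long}\\
&\e^d\sum_{|\e x|\le R}\sum_yc_{x,y}\Big(\frac{F(X^{(k)}_y)-F(X^{(k)}_x)}{\e}-\nabla F(\e x)\cdot\Phi^{(k)}_{x,y}\Big)^2\to0\,.\label{tay}
\end{align}
\end{Lemma}
\begin{proof}
We omit $k$. By \eqref{ergeq}, the numbers
\[
t_n:=\varlimsup_{\e\downarrow0}\ \e^d\sum_{|\e x|\le R}\sum_yc_{x,y}|\Phi_{x,y}|^2\one(|\Phi_{x,y}|>n)
\]
are at most $C\int|\Phi|^2\one(|\Phi|>n)\,d\nu$. So $t_0<\infty$ and $t_n\to0$. For the pairs in \eqref{long} and small $\e$, \eqref{close} gives
\[
\e|\Phi_{x,y}|\ge(1-\kappa_\e)\,\e|y-x|-2\kappa_\e(1+R)\ge\eta/2\,.
\]
Hence the upper limit in \eqref{long} is at most $4t_n/\eta^2$ for every $n$. By Taylor's formula at $X_x$ and \eqref{close}, the bracket in \eqref{tay} is bounded in absolute value by $C|\Phi_{x,y}|(\min\{1,\e|\Phi_{x,y}|\}+\kappa_\e)$. The pairs with $|\Phi_{x,y}|\le n$ thus contribute $o(1)$, and the upper limit in \eqref{tay} is at most $Ct_n$ for every $n$.
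\end{proof}

\section{Proof of Theorem \ref{teo1}}\label{sec_p1}
Fix $\om\in\Otyp$, a sequence $\ell\to\infty$ and maps $T_\ell\to T$ in $\cT$. Put $\e:=1/\ell$. It is enough to prove that $\ell^{2-d}\sigma_\ell^{T_\ell}\to m\bbE_0[\cC_T(\bD)]$. Indeed, convergence along all such sequences implies locally uniform convergence, and the last assertion of the theorem is Lemma~\ref{forms}-(iv).

For $A\in\cA$, the set $\hat\om_A:=\{x\in\hat\om:\tau_x\om\in A\}$ is a union of clusters. Let $\Sigma_\ell(A)$ be $\ell^{2-d}$ times the conductivity \eqref{sigma} of the box $\ell T_\ell\La$, computed for the network restricted to $\hat\om_A$. For every partition of $\Om_0$ into sets $A_1,\dots,A_n\in\cA$,
\begin{equation}\label{add}
\ell^{2-d}\sigma^{T_\ell}_\ell=\Sigma_\ell(A_1)+\dots+\Sigma_\ell(A_n)\,.
\end{equation}

\subsection{The upper bound}
\begin{Proposition}\label{upper}
For $A\in\cA$ and $u\in\cU_T$ we have $\varlimsup_\ell\Sigma_\ell(A)\le m\,\bbE_0[\one_A\cE_T(\bD,u)]$.
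\end{Proposition}
\begin{proof}
Fix $k$ and let $v(x):=u(X^{(k)}_x)$. Suppose that $\e x=T_\ell p$ with $p\in S^\pm$. Since $1+|p|\le C|p_1|$ on $S^\pm$, \eqref{close} and $T_\ell\to T$ give $|T^{-1}X^{(k)}_x-p|\le o(1)|p_1|$, uniformly in $x$. By the definition of $\cU$, the function $v$ therefore has the prescribed values on the electrodes for large $\ell$.

Fix $\rho>1$ and put $U:=T(\rho\La)$. There is $\eta>0$ such that, for large $\ell$, the set $T_\ell\La$ is at distance at least $\eta$ from $U^c$. By \eqref{long}, the filaments of $\bbB^{T_\ell}_\ell$ of length at least $\eta\ell$ contribute $o(1)$ to the rescaled energy of $v$. The others have both ends in $\ell U$. Hence
\[
\Sigma_\ell(A)\le\frac{\e^{d-2}}2\sum_{x\in\hat\om_A\cap\ell U}\sum_yc_{x,y}\big(v(y)-v(x)\big)^2+o(1)\,.
\]
By \eqref{tay}, \eqref{ergeq} and Remark~\ref{sandwich}, the right-hand side converges to
\[
\frac m2\int_Udp\int\one_A\,\big(\nabla u(p)\cdot\Phi^{(k)}\big)^2d\nu\,.
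\]
Let $k\to\infty$ and $\rho\downarrow1$, and use \eqref{approx} together with $\frac12\int\one_A(a\cdot\theta)^2d\nu=\bbE_0[\one_A\,a\cdot\bD a]$.
\end{proof}

\subsection{The lower bound}
\begin{Proposition}\label{lower}
For $A\in\cA$ and $\xi\in C_c^\infty(TS;\bbR^d)$ we have $\varliminf_\ell\Sigma_\ell(A)\ge m\,\bbE_0[\one_A\cJ_T(\bD,\xi)]$.
\end{Proposition}
\begin{proof}
Let $V:\hat\om\to[0,1]$ be the electric potential realizing $\Sigma_\ell(A)$, extended by zero to all other nodes. Choose a compact neighborhood $K\subset TS$ of the support of $\xi$. Choose $\eta>0$ such that, for large $\ell$, the $\eta$-neighborhood of $K$ lies in $T_\ell S$ and the sets $T_\ell S^\pm$ are more than $\eta$ apart. A filament $\{x,y\}$ with $\e x\in K$ and $\e|y-x|<\eta$ then either belongs to $\bbB^{T_\ell}_\ell$ or has both ends in the same electrode. Using \eqref{long} for the other filaments, and then Proposition~\ref{upper}, we get
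\begin{equation}\label{energy}
\frac{\e^{d-2}}2\sum_{\e x\in K}\sum_yc_{x,y}\big(V(y)-V(x)\big)^2\le\Sigma_\ell(A)+o(1)\le C\,.
\end{equation}

\emph{Step 1: a test current.} Put $\zeta(x):=\one(x\in\hat\om_A)\,\xi(X^{(0)}_x)$. By \eqref{close}, for small $\e$ this vanishes unless $\e x\in K$, and it differs from $\one(x\in\hat\om_A)\,\xi(\e x)$ by $o(1)$ uniformly in $x$. In \eqref{energy} apply $\frac12s^2\ge st-\frac12t^2$ with $s=(V(y)-V(x))/\e$ and $t=\zeta(x)\cdot\theta_{x,y}$. Evaluating the quadratic term by \eqref{ergeq}, we obtain
\begin{equation}\label{young}
\Sigma_\ell(A)\ge I_\e-m\,\bbE_0\Big[\one_A\int\xi\cdot\bD\xi\,dp\Big]+o(1)\,,
\end{equation}
where
\[
I_\e:=\e^{d-1}\sum_{x,y}c_{x,y}\big(V(y)-V(x)\big)\,\zeta(x)\cdot\theta_{x,y}\,.
\]

\emph{Step 2: summation by parts.} As $\zeta$ has finite support, the double sums in this step converge absolutely. Since $\sum_yc_{x,y}\theta_{x,y}=0$ and $\theta$ is antisymmetric,
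\[
I_\e=-\e^d\sum_xV(x)\sum_yc_{x,y}\,\frac{\zeta(y)-\zeta(x)}\e\cdot\theta_{x,y}\,.
\]
Take $R$ with $K\subset\{|p|\le R-1\}$. The terms with $|\e x|>R$ contribute at most
\[
C\e^{d-1}\sum_{\e y\in K}\ \sum_{x:\,\e|x-y|\ge1}c_{y,x}|\theta_{y,x}|\,.
\]
This is $o(1)$ by the Schwarz inequality, \eqref{long} and the bound $\e^d\sum_{|\e x|\le R}\sum_yc_{x,y}|\theta_{x,y}|^2\le C$. In the other terms we use the same bound and \eqref{tay} with $k=0$ and $F=\xi_i$, recalling that no filament leaves $\hat\om_A$. The result is
\begin{equation}\label{parts}
I_\e=-2\sum_{i,j}\e^d\sum_xV(x)\,\partial_j\xi_i(\e x)\,(\one_AG_{ij})_x+o(1)\,.
\end{equation}

\emph{Step 3: replacing $G$ by $\bD$.} Let $\varphi:=\partial_j\xi_i$ and $b\in\cB$. By antisymmetry,
\[
\e^d\sum_xV(x)\varphi(\e x)\,\hat b_x=\frac{\e^d}2\sum_{x,y}c_{x,y}b_{x,y}\big(V(x)\varphi(\e x)-V(y)\varphi(\e y)\big)\,.
\]
The summand on the right is symmetric in $x,y$ and vanishes unless $\e x$ or $\e y$ is in $K$. For every $n$, the absolute value of this expression is therefore at most
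\[
C\e^d\sum_{\e x\in K}\sum_yc_{x,y}|b_{x,y}|\Big(|V(y)-V(x)|+\e n+\one(|y-x|>n)\Big)\,.
\]
The first term contributes $O(\e)$, by the Schwarz inequality, \eqref{energy} and \eqref{ergeq} for $\widehat{b^2}$. The second contributes $O(\e n)$. The upper limit of the third is at most $C\int|b|\one(|z|>n)\,d\nu$, which tends to zero as $n\to\infty$. Thus $\e^d\sum_xV(x)\varphi(\e x)\hat b_x\to0$.

Now let $g:=\one_A(G_{ij}-\bD_{ij})$. Since $|g-\hat b|\in\cG$ and $0\le V\le1$,
\[
\varlimsup_\ell\Big|\e^d\sum_xV(x)\varphi(\e x)\,g_x\Big|\le C\inf_{b\in\cB}\bbE_0\big[|g-\hat b|\big]=0\,.
\]
So \eqref{parts} holds with $\bD_{ij}$ in place of $G_{ij}$.

\emph{Step 4: the constraints on $V$.} Define
\[
H_\ell(p,M):=\one_{T_\ell S^+}(p)\dv(M\xi)(p)+\one_{T_\ell\La}(p)\,[\dv(M\xi)(p)]_+\,,
\]
and define $H$ in the same way with $T$ in place of $T_\ell$. On $\hat\om_A$ the potential $V$ equals $0$ and $1$ on the two electrodes and takes values in $[0,1]$. Step~3 therefore gives
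\begin{equation}\label{constraint}
I_\e\ge-2\e^d\sum_{x\in\hat\om_A}H_\ell(\e x,\bD_x)+o(1)\,.
\end{equation}
Let $\bD'$ be a function taking finitely many values, each a rational matrix taken on a set of $\cA$. By Remark~\ref{sandwich},
\[
\e^d\sum_{x\in\hat\om_A}H_\ell(\e x,\bD'_x)\to m\,\bbE_0\Big[\one_A\int H(p,\bD')\,dp\Big]\,.
\]
The functions $H_\ell$ and $H$ vanish for $p\notin K$ and are uniformly Lipschitz in $M$, and $|\bD_{ij}-\bD'_{ij}|\in\cG$. Replacing $\bD'$ by $\bD$ thus changes each side by at most $C\sum_{i,j}\bbE_0[|\bD_{ij}-\bD'_{ij}|]+o(1)$. Since $\bD'$ can be taken arbitrarily close to $\bD$ in $L^1(\cP_0)$, the convergence holds for $\bD$ too. Combining it with \eqref{young} and \eqref{constraint} proves the proposition.
\end{proof}

\subsection{Conclusion}
Let $u^j$ and $\xi^j$ be as in Lemma~\ref{dual}. By \eqref{add} and Propositions~\ref{upper} and~\ref{lower}, every partition $A_1,\dots,A_n\in\cA$ satisfies
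\begin{align*}
\varlimsup_\ell\ell^{2-d}\sigma^{T_\ell}_\ell&\le m\sum_{j\le n}\bbE_0[\one_{A_j}\cE_T(\bD,u^j)]\,,\\
\varliminf_\ell\ell^{2-d}\sigma^{T_\ell}_\ell&\ge m\sum_{j\le n}\bbE_0[\one_{A_j}\cJ_T(\bD,\xi^j)]\,.
\end{align*}
The integrands are bounded by multiples of $|\bD|\in L^1(\cP_0)$, and the algebra $\cA$ generates $\sigma(\bD)$. So both bounds extend by approximation to $\sigma(\bD)$-measurable partitions. Optimizing each of them over such partitions gives
\[
m\,\bbE_0\big[\max_{j\le n}\cJ_T(\bD,\xi^j)\big]\le\varliminf_\ell\ell^{2-d}\sigma^{T_\ell}_\ell\le\varlimsup_\ell\ell^{2-d}\sigma^{T_\ell}_\ell\le m\,\bbE_0\big[\min_{j\le n}\cE_T(\bD,u^j)\big]\,.
\]
By \eqref{infsup} and dominated convergence, both ends tend to $m\bbE_0[\cC_T(\bD)]<\infty$ as $n\to\infty$.\qed

\section{Proof of Theorem \ref{teo2}}\label{sec_p2}
Theorem~\ref{teo1} gives (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is clear, as each conductivity is finite by \eqref{locfin}. We prove (c)$\Rightarrow$(a).

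Decreasing $\gamma$ only removes filaments, so we may assume $\gamma\le1$. Put $\delta:=\gamma/6$ and $\bbL:=\{1,2,4,\dots\}$. Write $\|\cdot\|$ for the maximum norm and $Q(p,t):=\{p':\|p'-p\|\le t\}$. In view of Section~\ref{sec_red}, we assume only the following: for some measurable $q:\Om\to[-1,1]^d$ and some $K<\infty$, the event
\[
\cH:=\big\{\om:\ \sigma^{T_{i,\gamma}}_\ell(\tau_{q(\om)}\om)\le K\ell^{d-2}\ \text{ for all }1\le i\le d,\ \ell\in\bbL\big\}
\]
has probability $\alpha>0$. Let $Z:=\{p\in\bbR^d:\tau_p\om\in\cH\}$ and $\bar p:=p+q(\tau_p\om)$. Consider the network in the box $\bar p+\ell T_{i,\gamma}\La$. Let $\Delta^{p,i,\ell}_{x,y}$ be the absolute value of the drop of its electric potential along $\{x,y\}$ if this is one of its filaments, and zero otherwise. This quantity is measurable, the potential being a hitting probability for the random walk on the network. By definition of $Z$,
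\begin{equation}\label{goodbox}
\sum_{x,y}c_{x,y}\big(\Delta^{p,i,\ell}_{x,y}\big)^2\le2K\ell^{d-2}\qquad\forall p\in Z,\ \ell\in\bbL,\ 1\le i\le d\,.
\end{equation}
The constructions below are made on a translation invariant set of full probability, and they commute with translations.

\subsection{A slowly varying scale}
Let $r$ be as in (L). Let $\cS$ be the set of pairs $(p,t)\in\bbR^d\times[0,\infty)$ of one of the following three kinds:
\[
t=1\,;\qquad p\in\hat\om\text{ and }t=r_p\,;\qquad|Z\cap Q(p,t)|<\tfrac\alpha2(2t)^d\,.
\]
Almost surely, for every $\kappa>0$ there is $C_\kappa<\infty$ such that
\begin{equation}\label{subl}
t\le\kappa\|p\|+C_\kappa\qquad\forall(p,t)\in\cS\,.
\end{equation}
This is clear for the first two kinds. For the third, the spatial ergodic theorem shows that $(2t)^{-d}|Z\cap Q(tp',t)|\to\alpha$ as $t\to\infty$ for all rational $p'$. These functions of $p'$ are uniformly Lipschitz, so the convergence is uniform on $\{\|p'\|\le1/\kappa\}$. For large $t$, a pair of the third kind must therefore have $\|p\|>t/\kappa$.

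Define
\[
s(p):=\sup_{(p',t)\in\cS}\Big\{\frac{8t}\delta-\frac{\|p-p'\|}4\Big\}\,,\qquad p\in\bbR^d.
\]
The pairs of the third kind form an open set, so the supremum can be restricted to a countable family and $s$ is measurable. If $\kappa\le\delta/32$, then \eqref{subl} gives $s(p)\le8(\kappa\|p\|+C_\kappa)/\delta$. Hence $s$ is finite, $s(p)=o(\|p\|)$ as $\|p\|\to\infty$, and
\begin{equation}\label{scale}
|s(p)-s(p')|\le\tfrac14\|p-p'\|\,,\qquad t\le\tfrac\delta8\,s(p)\quad\forall(p,t)\in\cS\,.
\end{equation}
In particular $s\ge8/\delta$. Let $\bbL(p):=\bbL\cap(s(p)/4,2s(p)]$, a set of three elements.

\subsection{A stationary metric of finite energy}
We give each filament a symmetric length $\varrho_{x,y}\ge0$ by setting
\begin{align*}
\varrho_{x,y}^2&:=|x-y|^2\,\one\big(|x-y|>\min\{r_x,r_y\}\big)+\int_{\bbR^d}w(p,x,y)\,dp\,,\\
w(p,x,y)&:=\one_Z(p)\sum_{i=1}^d\sum_{\ell\in\bbL(p)}\ell^{2-d}\big(\Delta^{p,i,\ell}_{x,y}\big)^2.
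\end{align*}
We claim that the form $\varrho(\om,z):=\varrho_{0,z}(\om)$ is in $L^2(\nu)$. The first term is integrable by (L) and Lemma~\ref{reversal}. For the second, note that $w(p,x,y)$ in the environment $\om$ equals $w(0,x-p,y-p)$ in the environment $\tau_p\om$. By stationarity and \eqref{goodbox},
\begin{align*}
\bbE\Big[\sum_{x\in[0,1)^d}\sum_yc_{x,y}\int w(p,x,y)\,dp\Big]
&=\int\bbE\Big[\sum_{x\in[0,1)^d-p}\ \sum_yc_{x,y}\,w(0,x,y)\Big]dp\\
&=\bbE\Big[\sum_{x,y}c_{x,y}\,w(0,x,y)\Big]\le6dK\,.
\end{align*}
By \eqref{campbell}, this proves the claim.

Write $\varrho(\pi)$ for the sum of the lengths of the steps of a path $\pi$. The next lemma says that, above the scale $s$, this length dominates the Euclidean distance.

\begin{Lemma}\label{metric}
There is a constant $\beta=\beta(\alpha,\delta,d)>0$ such that every path $\pi$ from a node $y$ to a node $x$ satisfies $\varrho(\pi)\ge\beta\,(\|x-y\|-4s(x))$.
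\end{Lemma}
\begin{proof}
For a node $x_0$, let $\ell=\ell(x_0)\in\bbL$ be determined by $\ell\le s(x_0)<2\ell$. Call a path $(x_0,\dots,x_n)$ an \emph{exit path} if $\|x_j-x_0\|<2\ell$ for $j<n$ and $\|x_n-x_0\|\ge2\ell$. We first show that every exit path $\pi'$ satisfies
\begin{equation}\label{exit}
\varrho(\pi')\ge\beta\,\|x_n-x_0\|\,.
\end{equation}
Let $p\in Q(x_0,2\ell)$. By \eqref{scale} we have $\ell/2\le s(p)<4\ell$. Hence $\ell\in\bbL(p)$, and $t<\delta\ell/2$ whenever $(p,t)\in\cS$. Reading this for the three kinds of pairs, we get
\begin{equation}\label{three}
1<\tfrac{\delta\ell}2\,,\qquad r_{x_j}<\tfrac{\delta\ell}2\ \text{ for }j<n\,,\qquad|Z\cap Q(p,\tfrac{\delta\ell}2)|\ge\tfrac\alpha2(\delta\ell)^d\,.
\end{equation}
Let $L:=\max_j\|x_{j+1}-x_j\|$, so that $\|x_n-x_0\|\le2\ell+L$.

Suppose that $L>\delta\ell$. By \eqref{three} and the first term in the definition of $\varrho$, the longest step has $\varrho$-length at least $L$. Since $\|x_n-x_0\|\le(1+2/\delta)L$, \eqref{exit} holds for any $\beta\le\delta/3$.

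Suppose now that $L\le\delta\ell$. Let $k$ be the first index for which $\{x_0,\dots,x_k\}$ has $\|\cdot\|$-diameter at least $(1+2\delta)\ell$. Consider the smallest closed box with sides parallel to the axes that contains these points, and call $p_0$ its center. All its sides are at most $(1+3\delta)\ell$, and its side in some direction $e_i$ is at least $(1+2\delta)\ell$. Put $P:=Z\cap Q(p_0,\delta\ell/2)$. As $\|p_0-x_0\|\le3\ell/4$, we have $P\subset Q(x_0,2\ell)$ and $|P|\ge\frac\alpha2(\delta\ell)^d$.

Let $p\in P$. Then $\|\bar p-p_0\|\le\delta\ell$ by \eqref{three}. The points $x_0,\dots,x_k$ are thus within distance $(1+5\delta)\ell/2<(1+\gamma)\ell/2$ of $\bar p$, so they lie in the stripe of the box $\bar p+\ell T_{i,\gamma}\La$. Their smallest $i$-th coordinate is at most $\bar p_i-\ell/2$ and their largest is at least $\bar p_i+\ell/2$, so they visit both electrodes. No step joins the two electrodes directly, since $L<\ell$. It follows that $\sum_{j<k}\Delta^{p,i,\ell}_{x_j,x_{j+1}}\ge1$. By the Schwarz inequality on $P$,
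\[
\varrho(\pi')\ge\sum_{j<k}\frac{\ell^{1-d/2}}{|P|^{1/2}}\int_P\Delta^{p,i,\ell}_{x_j,x_{j+1}}\,dp\ge\ell^{1-d/2}|P|^{1/2}\ge\Big(\frac{\alpha\delta^d}2\Big)^{1/2}\ell\,.
\]
Here $\|x_n-x_0\|\le3\ell$. So \eqref{exit} holds in both cases with $\beta:=\frac13\min\{\delta,(\alpha\delta^d/2)^{1/2}\}$.

Finally, starting from $y$, cut $\pi$ into consecutive exit paths for as long as possible. The remaining piece starts at a node $x'$ with
\[
\|x-x'\|<2\ell(x')\le2s(x')\le2s(x)+\tfrac12\|x-x'\|\,,
\]
so that $\|x-x'\|\le4s(x)$. Summing \eqref{exit} over the exit paths gives $\varrho(\pi)\ge\beta\|x'-y\|\ge\beta(\|x-y\|-4s(x))$.
\end{proof}

\subsection{Construction of the displacement}
For a node $x$ and $1\le i\le d$ define
\[
Y_i(x):=\inf\big\{\,y\cdot e_i+\varrho(\pi)/\beta\,\big\}\,,
\]
where the infimum is over all nodes $y$ and all paths $\pi$ from $y$ to $x$, the trivial path included. The trivial path and Lemma~\ref{metric} give
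\[
x\cdot e_i-4s(x)\le Y_i(x)\le x\cdot e_i\,.
\]
Extending a path by one step shows that $|Y_i(x)-Y_i(x')|\le\varrho_{x,x'}/\beta$ on every filament $\{x,x'\}$.

For $\om\in\Om_0$ put $h(\om):=(Y_1(0),\dots,Y_d(0))$, with $h:=0$ on the invariant null set that we discarded. Since the construction commutes with translations, $Y(x)=x+h_x$ at every node. Hence $\|h_x\|\le4s(x)=o(\|x\|)$, so $h$ is sublinear, and
\[
\int|z+\nabla h|^2d\nu\le\frac d{\beta^2}\int\varrho^2\,d\nu<\infty\,.
\]
This is condition (E).\qed

\begin{thebibliography}{99}
\bibitem{ABDH} S.~Andres, M.T.~Barlow, J.-D.~Deuschel, B.M.~Hambly; \emph{Invariance principle for the random conductance model}. Probab. Theory Related Fields {\bf 156} (2013).
\bibitem{AK} S.~Armstrong, T.~Kuusi; \emph{Renormalization group and elliptic homogenization in high contrast}. Invent. Math. {\bf 242} (2025).
\bibitem{BD} M.T.~Barlow, J.-D.~Deuschel; \emph{Invariance principle for the random conductance model with unbounded conductances}. Ann. Probab. {\bf 38} (2010).
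\bibitem{BR} I.~Benjamini, R.~Rossignol; \emph{Submean variance bound for effective resistance of random electric networks}. arXiv:math/0610393.
\bibitem{Bi} M.~Biskup; \emph{Recent progress on the random conductance model}. Probab. Surv. {\bf 8} (2011).
\bibitem{BCP} A.~Braides, V.~Chiad\`o Piat, A.~Piatnitski; \emph{Homogenization of discrete high-contrast energies}. SIAM J. Math. Anal. {\bf 47} (2015).
\bibitem{DV} D.J.~Daley, D.~Vere-Jones; \emph{An introduction to the theory of point processes}, Vol.~II. Second edition, Springer, 2008.
\bibitem{Du} R.J.~Duffin; \emph{The extremal length of a network}. J. Math. Anal. Appl. {\bf 5} (1962).
\bibitem{F} A.~Faggionato; \emph{Scaling limit of the directional conductivity of random resistor networks on simple point processes}. arXiv:2108.11258.
\bibitem{Fhom} A.~Faggionato; \emph{Stochastic homogenization of random walks on point processes}. arXiv:2009.08258.
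\bibitem{FSEP} A.~Faggionato; \emph{Hydrodynamic limit of simple exclusion processes in symmetric random environments via duality and homogenization}. arXiv:2011.11361.
\bibitem{FMott} A.~Faggionato; \emph{Mott's law for the v.r.h. random resistor network and for Mott's random walk}. arXiv:2301.06318.
\bibitem{Fan} K.~Fan; \emph{Minimax theorems}. Proc. Nat. Acad. Sci. U.S.A. {\bf 39} (1953).
\bibitem{FHS} F.~Flegel, M.~Heida, M.~Slowik; \emph{Homogenization theory for the random conductance model with degenerate ergodic weights and unbounded-range jumps}. arXiv:1702.02860.
\bibitem{GG} D.~G\'erard-Varet, A.~Girodroux-Lavigne; \emph{Homogenization of stiff inclusions through network approximation}. arXiv:2106.06299.
\bibitem{GNO} A.~Gloria, S.~Neukamm, F.~Otto; \emph{A regularity theory for random elliptic operators}. Milan J. Math. {\bf 88} (2020).
\bibitem{G} G.~Grimmett; \emph{Percolation}. Second edition, Springer, 1999.
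\bibitem{GK} G.~Grimmett, H.~Kesten; \emph{First-passage percolation, network flows and electrical resistances}. Z. Wahrsch. Verw. Gebiete {\bf 66} (1984).
\bibitem{GMS} E.~Gwynne, J.~Miller, S.~Sheffield; \emph{An invariance principle for ergodic scale-free random environments}. Acta Math. {\bf 228} (2022).
\bibitem{JKO} V.V.~Jikov, S.M.~Kozlov, O.A.~Oleinik; \emph{Homogenization of differential operators and integral functionals}. Springer, 1994.
\bibitem{Ke} H.~Kesten; \emph{Percolation theory for mathematicians}. Birkh\"auser, 1982.
\bibitem{Koz} S.M.~Kozlov; \emph{Averaging of difference schemes}. Math. USSR Sb. {\bf 57} (1987).
\bibitem{Lau} A.~Lau; \emph{Stochastic homogenization of coarse-grained elliptic equations}. arXiv:2512.18469.
\bibitem{McS} E.J.~McShane; \emph{Extension of range of functions}. Bull. Amer. Math. Soc. {\bf 40} (1934).
\bibitem{NSS} S.~Neukamm, M.~Sch\"affner, A.~Schl\"omerkemper; \emph{Stochastic homogenization of nonconvex discrete energies with degenerate growth}. arXiv:1606.06533.
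\bibitem{ZP} V.V.~Zhikov, A.L.~Pyatnitskii; \emph{Homogenization of random singular structures and random measures}. Izv. Math. {\bf 70} (2006).
\end{thebibliography}

\end{document}
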